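\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the Gap Distribution Theorem for Schottky Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhang's theorem that the directions of a boundary orbit of a Schottky reflection group have a limiting gap distribution. The proof includes the necessary orbit counting and uses neither mixing nor spectral theory.
\end{abstract}
\maketitle

\section{Introduction}

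Let $C_1,C_2,C_3$ be geodesics in the Poincar\'e disk $\DD$, none passing through $0$, and let $\Gamma_0$ be the group generated by the reflections $\rho_1,\rho_2,\rho_3$ in them. We assume that the three closed minor arcs which they cut from $\partial\DD$ are disjoint and do not contain $1$. Then $\Gamma_0$ has infinite covolume, and the orbit of $1$ accumulates on a Cantor set $\Lambda$. Zhang \cite{Zh15} proved that the gaps in this orbit have a limiting distribution. The purpose of this paper is to simplify the proof.

For lattices, the pair correlation of directions was studied by Boca, Popa and Zaharescu \cite{BPZ14} and by Kelmer and Kontorovich \cite{KK15}, and general local statistics by Marklof and Vinogradov \cite{MV18}. Zhang's theorem was the first result of this kind in infinite covolume. His proof sorts the group into infinitely many families according to the endings of words, and locates the possible neighbors in each family by comparing norms with word lengths. It then applies to each family the bisector counting theorem of Bourgain, Kontorovich and Sarnak \cite{BKS10} and Oh and Shah \cite{OS13}, which rests on spectral theory or on mixing. Lutsko later treated orbits of interior points for geometrically finite groups \cite{Lu18}, and orbits of cusps \cite{Lu19}, using equidistribution of expanding spheres and horospheres.

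To state the theorem, fix a horocycle $C_0$ tangent to $\partial\DD$ at $1$, of Euclidean radius $r_0$. Zhang takes $r_0$ small, but any $r_0\in(0,1)$ will do. Let $\|\gamma\|^2$ be the Euclidean curvature of $\gamma(C_0)$. Let $\delta>0$ be the critical exponent and $\mu$ the Patterson--Sullivan measure \cite{Pa76,Su79}, that is, the probability measure on $\Lambda$ with
\begin{equation}\label{PS}
\mu(\gamma E)=\int_E|\gamma'|^\delta\,d\mu\qquad(\gamma\in\Gamma_0,\ E\subset\Lambda\text{ Borel}).
\end{equation}
(In \cite{Zh15} these are attached to the orientation-preserving subgroup. That subgroup has the same $\Lambda$ and $\delta$, and by uniqueness \cite{Su79} the same $\mu$.) Property \eqref{PS} is all that we use from Patterson--Sullivan theory.

For an arc $\II\subset\partial\DD$ with $\mu(\II)>0$, list the points of
\[
\Aa_{T,\II}=\{\gamma(1)\in\II:\gamma\in\Gamma_0,\ \|\gamma\|<T\}
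\]
counterclockwise as $x_1,x_2,\dots$. We show in Theorem \ref{count} that $\#\Aa_{T,\II}\sim c_0\mu(\II)T^{2\delta}$ with $c_0>0$. With $d$ denoting arclength, the gap distribution function is\footnote{The displayed definition in \cite{Zh15} divides the gap by $T^2$. This is a misprint: the discussion and the proof there concern gaps of order $T^{-2}$.}
\[
F_{T,\II}(s)=\frac{\#\{n:T^2d(x_n,x_{n+1})\le s\}}{c_0\mu(\II)T^{2\delta}}.
\]

\begin{thm}[Zhang]\label{main}
For every $s>0$ the limit $F(s)=\lim_{T\to\infty}F_{T,\II}(s)$ exists and does not depend on $\II$. The function $F$ is nondecreasing and continuous, vanishes near $0$, and tends to $1$ as $s\to\infty$.
\end{thm}

The main simplification is that we never determine which points are neighbors. Send $1$ to $\infty$ and apply $\gamma^{-1}$. The neighbors of $\gamma(1)$ become the two extreme points of a bounded subset of $\RR$, so the two gaps at $\gamma(1)$ are explicit functions of the single point $\gamma^{-1}(0)$. These functions are continuous almost everywhere, and the theorem follows from one limit law for that point. Expressing a gap as a function of a renormalized configuration is a familiar device \cite{AC14,RZ17}, and our formula \eqref{formula} for $F$ is of the same type as the one in \cite{Lu18}.

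The limit law, Theorem \ref{count}, is not new. It is a form of the bisector theorem, and Theorem \ref{renewal}, from which we deduce it, is a renewal theorem of the kind due to Lalley \cite{La89}. We prove both directly. The scheme of taking limits of translates follows Feller's proof of the classical renewal theorem \cite[Ch.~XI]{Fe71}. The convexity step is the quadratic case of the relative entropy method \cite{MMP04}, and the use of cross-ratios as periods is standard (compare \cite{Da99}). Our function $h$ is the density of a marginal of Sullivan's invariant measure on pairs of limit points \cite{Su79}.

\medskip
\noindent\textbf{Notation.} Group elements are written as reduced words in the $\rho_j$, and $l(g)$ is the length of $g$. We write $|g'|$ for the Euclidean scaling factor of $g$, whether or not $g$ preserves orientation, and $\ii$ for $\sqrt{-1}$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on the $C_j$ and, where there is one, on the test function $f$.

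\medskip
\noindent\textbf{Plan of the paper.} Sec.~\ref{seccount} sets up coordinates and proves the limit law. Sec.~\ref{secgaps} gives the formula for the gaps, and Sec.~\ref{seclimit} proves Theorem \ref{main}. A reader who grants the limit law, as \cite{Zh15} grants the bisector theorem, can skip the proofs of Theorems \ref{renewal} and \ref{count}.

\section{Counting Orbit Points}\label{seccount}

We move to the upper half-plane by $\zeta\mapsto\ii(1+\zeta)/(1-\zeta)$, which sends $0$ to $\ii$ and $1$ to $\infty$. The $C_j$ now bound disjoint closed half-disks $D_j$, and $D=D_1\cup D_2\cup D_3$ contains neither $\ii$ nor $\infty$. Since $\rho_j$ maps the complement of $D_j$ into $D_j$, a word $g=\rho_{j_1}\cdots\rho_{j_n}\ne\id$ maps the complement of $D_{j_n}$ into $D_{j_1}$. In particular $g$ does not fix $\infty$, and its pole $p_g=g^{-1}(\infty)$ lies in $D_{j_n}\cap\RR$. For a constant $d_g>0$ we have the usual M\"obius identities
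\begin{equation}\label{mobius}
|g'(z)|=\frac{d_g}{|z-p_g|^2},\qquad \im gz=|g'(z)|\im z,\qquad |gz-g\tilde z|^2=|g'(z)|\,|g'(\tilde z)|\,|z-\tilde z|^2.
\end{equation}
Call $g$ \emph{admissible} for $z\in D$ if $z\notin D_{j_n}$. The identity is always admissible. Choose $\lambda<1$ with $|\rho_j'|\le\lambda$ on $D\setminus D_j$ for all $j$. If $g\neq\id$ is admissible for $z$, then
\begin{equation}\label{contract}
|g'(z)|\le\lambda^{l(g)}\quad\text{and}\quad|z-p_g|\asymp1,\qquad\text{so that}\quad d_g\ll\lambda^{l(g)}.
\end{equation}

For $w=\rho_{j_1}\cdots\rho_{j_n}\neq\id$ put $J_w=\rho_{j_1}\cdots\rho_{j_{n-1}}(D_{j_n}\cap\RR)$. This interval has length $O(\lambda^n)$. It contains $\gamma(\infty)$ for every $\gamma$ beginning with $w$, and it contains the two intervals $J_{w\rho_k}$, $k\ne j_n$. The $J_w$ with $l(w)=n$ are disjoint, and $\Lambda=\bigcap_n\bigcup_{l(w)=n}J_w$.

Arclength on $\partial\DD$ has become $2|x-\ii|^{-2}dx$. Hence the measure $d\nu=|x-\ii|^{2\delta}d\mu$ satisfies \eqref{PS} with derivatives taken in the half-plane. Define
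\[
h(z)=\int_{\Lambda\setminus D_k}\frac{d\nu(x)}{|x-z|^{2\delta}}\qquad(z\in D_k).
\]
The set $\Lambda\setminus D_k$ has positive measure, since it covers $\Lambda$ together with its image under $\rho_k$. So $h$ is Lipschitz on $D$ and $h\asymp1$. Put $b=1/r_0-1$ and $z_\gamma=\gamma^{-1}(\ii)$.

\begin{lem}\label{identities}
For $\gamma\in\Gamma_0$, $w\ne\id$ and $z\in D_k$,
\[
\|\gamma\|^2=1+\frac{b}{\im z_\gamma},\qquad \mu(J_w)=(\im z_w)^\delta h(z_w),\qquad h(z)=\sum_{j\ne k}|\rho_j'(z)|^\delta h(\rho_jz).
\]
\end{lem}

\begin{proof}
A horocycle of radius $r$ in $\DD$ is at signed hyperbolic distance $\log(1/r-1)$ from $0$. Thus $C_0$ has become the line $\im z=b$. The signed distance from $\ii$ to $\gamma(C_0)$ equals that from $z_\gamma$ to this line, which is $\log(b/\im z_\gamma)$. This is the first identity.

For $w=\rho_{j_1}\cdots\rho_{j_n}$ we have $\Lambda\cap J_w=w(\Lambda\setminus D_{j_n})$. Substituting $x\mapsto wx$ and using the last identity in \eqref{mobius} gives
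\[
\int_{J_w}\frac{d\nu(x)}{|x-z|^{2\delta}}=|(w^{-1})'(z)|^\delta\,h(w^{-1}z)\qquad(z\notin D_{j_1}).
\]
Take $z=\ii$ for the second identity. For the third, take $w=\rho_j$ and sum over $j\ne k$.
\end{proof}

By \eqref{mobius} and \eqref{contract}, $\im z_w\ll\lambda^{l(w)}$. Hence $\Aa_{T,\II}$ is finite, and $0<\mu(J_w)\ll\lambda^{\delta l(w)}$. In particular $\nu$ has no atoms and its support is all of $\Lambda$.

To keep track of scale, we work in $Y=D\times\RR$ and set
\[
g\cdot(z,t)=(gz,\ t+\log|g'(z)|),\qquad H(z,t)=e^{\delta t}h(z),\qquad dm=e^{-\delta t}\,d\nu(x)\,dt.
\]
This defines an action of $\Gamma_0$ on $\Lambda\times\RR$, which preserves $m$ by \eqref{PS}. For $x\in\Lambda\cap D_j$ let $\tau(x)=\log|\rho_j'(x)|$. The function $\tau$ is positive and bounded, and we put $\chi=\int\tau h\,d\nu$. A \emph{test function} is a bounded, uniformly continuous $f:Y\to\RR$ that vanishes on $\{t\le t_0\}$ for some $t_0$.

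\begin{thm}\label{renewal}
For a test function $f$ and $q=(z,t)\in Y$, let $V(q)=H(q)^{-1}\sum_g f(g\cdot q)$, the sum being over all $g$ admissible for $z$. Then $V(z,t)\to\chi^{-1}\int f\,dm$ as $t\to\infty$.
\end{thm}

\begin{proof}
Define
\[
P\varphi(q)=\sum_{j\ne k}\frac{H(\rho_j\cdot q)}{H(q)}\,\varphi(\rho_j\cdot q)\qquad(q\in D_k\times\RR).
\]
The two weights are positive and independent of $t$, and they add up to $1$ by Lemma \ref{identities}. So $P$ is the transition operator of a random walk on $Y$. We have
\[
V=\sum_{n\ge0}P^n(f/H),\qquad V-PV=f/H.
\]

\emph{Step 1: $V$ is bounded and uniformly continuous.} The value $V(q)$ is the expected sum of $f/H$ along the walk from $q$. Each step lowers $t$ by at least $\log(1/\lambda)$, and $|f|/H\ll e^{-\delta t}\mathbf 1_{t>t_0}$. So along every path the sum is bounded by a fixed geometric series.

By \eqref{mobius} and \eqref{contract}, the admissible maps $q\mapsto g\cdot q$ have a common Lipschitz constant on each $D_k\times\RR$. Given $\epsilon>0$, it follows that for $q,\tilde q$ close enough,
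\[
|f(g\cdot q)-f(g\cdot\tilde q)|\le\epsilon\,\mathbf 1_{t>t_0-1}(g\cdot q)\qquad\text{for all admissible }g.
\]
The geometric series bound applies to this indicator function too, and gives $|(HV)(q)-(HV)(\tilde q)|\ll\epsilon H(q)$. As $\log H$ is Lipschitz, $V$ is uniformly continuous.

By the Arzel\`a--Ascoli theorem, it now suffices to show that if $u_n\to\infty$ and $V(z,t+u_n)\to W(z,t)$ locally uniformly, then $W\equiv\chi^{-1}\int f\,dm$. Such a limit $W$ is uniformly continuous and satisfies $PW=W$.

\emph{Step 2: $W$ is invariant on $\Lambda\times\RR$.} Let $\varphi$ be a test function. Substitute $q\mapsto\rho_j\cdot q$ in the $j$th term of $P\varphi$. Since $m$ is invariant,
\[
\int_{t\le u}(P\varphi)H\,dm=\int_{t+\tau(x)\le u}\varphi H\,dm.
\]
Because $H\,dm=h\,d\nu\,dt$, this says that
\begin{equation}\label{flux}
\int_{t\le u}(\varphi-P\varphi)H\,dm=\int_\Lambda\int_{u-\tau(x)}^u\varphi(x,t)\,dt\;h(x)\,d\nu(x).
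\end{equation}
Take $\varphi=V^2$. The right side is bounded in $u$. Also $V^2=(PV)^2+O(|f|/H)$ and $\int|f|\,dm<\infty$. Hence the variance $P(V^2)-(PV)^2$, which is nonnegative, is integrable for $h\,d\nu\,dt$. Translating by $u_n$, we get $P(W^2)=(PW)^2$ almost everywhere on $\Lambda\times\RR$, and so everywhere on $\Lambda\times\RR$ by continuity. Zero variance means that both values $W(\rho_j\cdot q)$ equal their mean $W(q)$. Therefore $W(g\cdot q)=W(q)$ for $q\in\Lambda\times\RR$ and all admissible $g$.

\emph{Step 3: $W$ is constant.} Let $x\ne\tilde x$ be points of $\Lambda$, and choose $D_k$ containing neither. For $\eta\in\Lambda\cap D_k$ put
\[
a(\eta)=2\log\frac{|\tilde x-\eta|}{|x-\eta|},
\]
and let $g_n=w_n^{-1}$, where $l(w_n)=n$ and $\eta\in J_{w_n}$. Then $g_n$ is admissible for $x$ and $\tilde x$, and its pole $w_n(\infty)$ tends to $\eta$. By \eqref{mobius} and \eqref{contract}, the distance between $g_n\cdot(x,t)$ and $g_n\cdot(\tilde x,t+a(\eta))$ tends to $0$. Step 2 and uniform continuity give
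\[
W(x,t)=W(\tilde x,t+a(\eta))\qquad\text{for all }t.
\]
So every difference $a(\eta)-a(\tilde\eta)$ is a period of $W(\tilde x,\cdot)$. The function $a$ is at most two-to-one on the uncountable set $\Lambda\cap D_k$, and a continuous function with uncountably many periods is constant. Thus $W(x,\cdot)$ and $W(\tilde x,\cdot)$ are the same constant, and $W$ equals a constant $c$ on $\Lambda\times\RR$.

For any $q\in Y$, the value $W(q)=P^nW(q)$ is an average of values of $W$ at points within $O(\lambda^n)$ of $\Lambda\times\RR$. So $W\equiv c$ on $Y$. Finally, \eqref{flux} with $\varphi=V$ and $u=u_n\to\infty$ gives $\int f\,dm=c\chi$.
\end{proof}

For $T>1$ define $L$ by $e^L=(T^2-1)/b$, and put
\[
q_\gamma=\gamma^{-1}\cdot(\ii,L)=(z_\gamma,\ L+\log\im z_\gamma).
\]
This point lies in $Y$ for $\gamma\ne\id$. By Lemma \ref{identities},
\begin{equation}\label{norm}
\|\gamma\|<T\iff\text{the $t$-coordinate of $q_\gamma$ is positive.}
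\end{equation}
Let $m_0$ be the restriction of $m$ to $\{t>0\}$, divided by its total mass $\nu(\Lambda)/\delta$.

\begin{thm}\label{count}
As $T\to\infty$, we have $\#\Aa_{T,\II}\sim c_0\mu(\II)T^{2\delta}$, where $c_0=\nu(\Lambda)/(\delta\chi b^\delta)$. If $\gamma\ne\id$ is chosen uniformly at random subject to $\|\gamma\|<T$ and $\gamma(\infty)\in\II$, then $q_\gamma$ converges in distribution to $m_0$.
\end{thm}

\begin{proof}
Let $f\ge0$ be a test function and let $w\ne\id$. The words beginning with $w$ are the $\gamma=wg^{-1}$ with $g$ admissible for $z_w$, and for these $q_\gamma=g\cdot q_w$. Lemma \ref{identities} gives $H(q_w)=e^{\delta L}\mu(J_w)$. So by Theorem \ref{renewal},
\[
e^{-\delta L}\sum_{\gamma\text{ begins with }w}f(q_\gamma)=\mu(J_w)V(q_w)\longrightarrow\frac{\mu(J_w)}{\chi}\int f\,dm.
\]
Sum this over the $w$ of length $n$ with $J_w\subset\II$, and then over those with $J_w\cap\II\ne\emptyset$. The two collections differ by at most two intervals, of measure $O(\lambda^{\delta n})$. The finitely many words shorter than $n$ do not affect the limit. Letting $n\to\infty$, we obtain
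\[
e^{-\delta L}\sum_{\gamma\ne\id,\ \gamma(\infty)\in\II}f(q_\gamma)\longrightarrow\frac{\mu(\II)}{\chi}\int f\,dm.
\]
Since $m\{t=0\}=0$, squeezing between test functions extends this to $f=f_0\mathbf 1_{t>0}$ for any bounded, uniformly continuous $f_0\ge0$. In view of \eqref{norm} and $e^L\sim T^2/b$, the choice $f_0=1$ gives the count. Dividing by the count gives the convergence in distribution.
\end{proof}

\section{A Formula for the Gaps}\label{secgaps}

Say that $g\ne\id$ is \emph{present} at $q=(z,t)\in Y$ if
\[
|z-p_g|^2<e^td_g.
\]
For $z\neq p_g$ this means that $g\cdot q$ has positive $t$-coordinate. Define
\[
R_\pm(q)=\sup\Big(\{0\}\cup\{\pm(p_g-\re z):g\text{ is present at }q\}\Big).
\]
These functions do not depend on $T$, and $0\le R_\pm\le\diam D$.

\begin{lem}\label{gaps}
Let $\gamma\ne\id$, $\|\gamma\|<T$ and $0<\theta<\pi$. Among the two gaps of $\Aa_{T,\partial\DD}$ adjacent to $\gamma(\infty)$, the number of length at most $\theta$ equals the number of signs for which
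\[
R_\pm(q_\gamma)\ge\im z_\gamma\,\cot(\theta/2).
\]
\end{lem}

\begin{proof}
The other points of the orbit are $\gamma g^{-1}(\infty)=\gamma(p_g)$ with $g\ne\id$. Since $q_{\gamma g^{-1}}=g\cdot q_\gamma$, it follows from \eqref{norm} that $\gamma(p_g)$ belongs to $\Aa_{T,\partial\DD}$ exactly when $g$ is present at $q_\gamma$. There are finitely many such $g$.

Arclength is the angle seen from $\ii$. The map $\gamma^{-1}$ carries it to the angle seen from $z_\gamma=\xi+\ii y$, which is $2y|x-z_\gamma|^{-2}dx$. Integrating, we find that $\gamma^{-1}$ carries the two arcs of length $\theta$ issuing from $\gamma(\infty)$ to the half-lines $\pm(x-\xi)\ge y\cot(\theta/2)$. A gap has length at most $\theta$ exactly when the corresponding half-line contains a pole $p_g$ with $g$ present.
\end{proof}

\begin{lem}\label{regular}
For either sign:
\begin{enumerate}
\item[(a)] $R_\pm:Y\to\RR$ is continuous at $m$-almost every point;
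\item[(b)] $m\{R_\pm=ae^t\}=0$ for every $a>0$;
\item[(c)] $R_\pm>0$ at $m$-almost every point.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{contract}, a present $g$ satisfies $|p_g-\re z|^2\ll e^t\lambda^{l(g)}$. So a positive supremum is attained, and $R_\pm$ is the locally uniform limit of the functions obtained by allowing only $l(g)\le n$. Those functions are continuous at $(x,t)\in\Lambda\times\RR$ unless $e^td_g=|x-p_g|^2$ for some $g$. Likewise, $R_\pm(x,t)=ae^t$ forces $ae^t=|x-p_g|$ for some $g$. For fixed $x$, each of these conditions holds for only countably many $t$. Fubini's theorem gives (a) and (b).

For (c), let $x\in\Lambda$, and let $w_n$ be the word of length $n$ with $x\in J_{w_n}$. Then $J_{w_{n+1}}$ is either the left or the right one of the two subintervals of $J_{w_n}$. Outside a countable, hence null, set of $x$, both alternatives occur infinitely often. Suppose that $x$ lies in the left subinterval, and let $J_{w_n\rho_j}$ be the right one. The pole of $g=\rho_jw_n^{-1}$ lies in $J_{w_n\rho_j}$, so $p_g>x$. Moreover $|g'(x)|\gg\lambda^{-n}$, because $w_n$ is admissible for $w_n^{-1}x$ and $|\rho_j'|\gg1$ on $D$. So for any $t$, this $g$ is present at $(x,t)$ once $n$ is large, and $R_+(x,t)>0$. Exchanging left and right gives $R_-(x,t)>0$.
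\end{proof}

\section{The Limit of the Gap Distribution Function}\label{seclimit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_\pm(z,t)=e^{-t}R_\pm(z,t)$. Fix $s>0$, and apply Lemma \ref{gaps} with $\theta=s/T^2$ and $T$ large. If $t$ is the second coordinate of $q_\gamma$, then $\im z_\gamma=e^{t-L}$. The condition in the lemma therefore reads $\Phi_\pm(q_\gamma)\ge a_T$, where
\[
a_T=e^{-L}\cot\frac{s}{2T^2}\longrightarrow\frac{2b}{s}.
\]
Summing over the points of $\Aa_{T,\II}$ counts every gap twice, with an error $O(1)$ from $\gamma=\id$ and the ends of $\II$. With $\gamma$ random as in Theorem \ref{count}, this gives
\[
F_{T,\II}(s)=\frac12\sum_\pm\mathbb P\big(\Phi_\pm(q_\gamma)\ge a_T\big)+o(1).
\]
Convergence in distribution is preserved by any measurable map that is continuous almost everywhere for the limit law \cite[Theorem 2.7]{Bi99}. By Theorem \ref{count} and Lemma \ref{regular}(a), the law of $\Phi_\pm(q_\gamma)$ thus converges to the law of $\Phi_\pm$ under $m_0$. By Lemma \ref{regular}(b), the latter has no atom in $(0,\infty)$. Hence $F_{T,\II}(s)$ converges to
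\begin{equation}\label{formula}
F(s)=\frac12\sum_\pm m_0\Big\{\Phi_\pm\ge\frac{2b}{s}\Big\}
=\frac{\delta}{2\nu(\Lambda)}\sum_\pm\int_\Lambda\int_0^\infty\mathbf 1\{sR_\pm(x,t)\ge2be^t\}\,e^{-\delta t}\,dt\,d\nu(x).
\end{equation}
This function is nondecreasing and does not involve $\II$. It is continuous by Lemma \ref{regular}(b), and it tends to $1$ by Lemma \ref{regular}(c). Finally $\Phi_\pm<\diam D$ for $t>0$, so $F(s)=0$ for $s\le2b/\diam D$.
\end{proof}

\end{document}
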